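\documentclass[a4paper,11pt]{article}
\usepackage[UKenglish]{babel}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\X}{\mathcal{X}}
\newcommand{\quo}{/\mathord{\sim}}

\title{Strong Sparsification for 1-in-3-SAT\\ via Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bedert, Nakajima, Okrasa and \v{Z}ivn\'y (FOCS 2025) showed that the variables
of a monotone 1-in-3-SAT instance can be merged in polynomial time, without
losing any solution, until only $O(n^{2-\varepsilon})$ distinct clauses remain,
where $\varepsilon\approx 0.0028$. Their proof combines the polynomial method
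with the Balog--Szemer\'edi--Gowers and Polynomial Freiman--Ruzsa theorems. We
give a short, self-contained proof of this result with the stronger bound
$2n^{9/5}$. The algorithm has a single merging rule, based on graph
2-colouring, and the analysis is one double count. As an application, the
number of colours in their algorithm for linearly-ordered colouring drops from
$0.999\log_2 n$ to $0.9\log_2 n+O(1)$.
\end{abstract}

\section{Introduction}

\emph{Sparsification} replaces an instance of a problem by a smaller one that
can stand in for it. In one line of work, which runs from the cut sparsifiers of
Bencz\'ur and Karger~\cite{BK} to the results of Brakensiek and
Guruswami~\cite{BG} on general constraint satisfaction problems, the value of
every assignment must be approximately preserved. In another, only
satisfiability must be preserved. Here Dell and van Melkebeek~\cite{DM} gave
evidence that 3-SAT has no non-trivial efficient sparsification, whereas Jansen
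and Pieterse~\cite{JP} reduced 1-in-3-SAT to linearly many clauses.

These algorithms discard constraints. That is a problem if the smaller instance
is then solved only in a relaxed sense, say by colouring it with extra colours,
because the discarded constraints may be violated. Bedert, Nakajima, Okrasa and
\v{Z}ivn\'y~\cite{BNOZ} therefore introduced \emph{strong sparsification}, where
the only operation is to identify variables that agree in every solution. (Blum
had used such identifications in approximate graph colouring~\cite{Blum}.) Their
model example is graph 2-colouring. The two ends of a walk of even length agree
in every 2-colouring, so they may be identified, and any colouring of the
resulting graph lifts to the original one. We will see that this example is
nearly all that is needed for 1-in-3-SAT.

\begin{definition}[\cite{BNOZ}]\label{def:ss}
An instance of \emph{monotone 1-in-3-SAT} is a pair $\X=(X,C)$, where $X$ is a
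finite set of variables and $C\subseteq X^3$ is a set of clauses. A
\emph{solution} is a map $s\colon X\to\{0,1\}$ with $s(x)+s(y)+s(z)=1$ for all
$(x,y,z)\in C$. For an equivalence relation $\sim$ on $X$, the instance $\X\quo$
has the classes of $\sim$ as its variables and
$\{([x],[y],[z])\mid (x,y,z)\in C\}$ as its set of clauses.

A \emph{strong sparsification algorithm} takes $\X$ and returns an equivalence
relation $\sim$ such that every solution to $\X$ is constant on each class. Its
\emph{performance} is the largest number of clauses of $\X\quo$ over all inputs
with $n$ variables.
\end{definition}

Performance $O(n^2)$ is easy to reach: when two clauses agree in two entries,
their third entries can be merged~\cite{DP}. The main theorem of~\cite{BNOZ}
achieves $O(n^{2-\varepsilon})$ in polynomial time, with
$\varepsilon\approx0.0028$. Its proof, the only one we know of, solves the
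instance modulo~2 and so turns the variables into vectors in $\mathbb{F}_2^d$.
The polynomial method bounds the number of clauses when these vectors fill a
subspace. The general case is reduced to that one by an induction using the
Balog--Szemer\'edi--Gowers theorem~\cite{RS} and the Polynomial Freiman--Ruzsa
theorem~\cite{GGMT}. We prove the same theorem with $\varepsilon=1/5$, using
nothing beyond the Cauchy--Schwarz inequality.

\begin{theorem}[\textbf{Main}]\label{thm:main}
Monotone 1-in-3-SAT has a deterministic polynomial-time strong sparsification
algorithm whose performance is at most $2n^{9/5}$.
\end{theorem}

The idea is as follows. If a variable $a$ is true, then the variables that share
a clause with it are false. Every clause through one of these false variables
now says that its other two entries differ, so we obtain an instance of graph
2-colouring. Every clause has a true entry. Hence we may merge two variables
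whenever each of the three entries of some clause, if true, would force them to
be equal.

To make this precise, call an instance \emph{symmetric} if its set of clauses is
closed under permuting the three entries. Variables may repeat within a clause,
and graphs may have loops.

\begin{definition}\label{def:rule}
Let $(X,C)$ be symmetric. For $a\in X$, let
\[
  N(a)=\{c\in X\mid (a,b,c)\in C\text{ for some }b\in X\},
\]
and let $G_a$ be the graph on $X$ in which $xy$ is an edge if $(x,y,c)\in C$ for
some $c\in N(a)$. Write $x\equiv_a x'$ if $G_a$ has a walk of even length
(possibly zero) from $x$ to $x'$. This is an equivalence relation.

Distinct variables $x,x'$ are \emph{mergeable} if there is a clause $(a,b,c)$
such that
\[
  x\equiv_a x',\qquad x\equiv_b x',\qquad\text{and}\qquad x,x'\in N(c).
\]
The instance is \emph{reduced} if it has no mergeable pair.
\end{definition}

The algorithm merges mergeable pairs until none is left. Its performance comes
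from the following bound.

\begin{theorem}\label{thm:count}
A reduced symmetric instance with $n$ variables has at most $2n^{9/5}$ clauses.
\end{theorem}

This takes the place of the theorem on sets of vectors in $\mathbb{F}_2^d$
from~\cite{BNOZ}, which we neither use nor reprove.

Several ingredients have precedents. Splitting into cases and keeping the
equalities derived in all of them is the dilemma rule of St\aa lmarck's
method~\cite{SS}. Fixing one vertex to expose a 2-colouring problem goes back at
least to Wigderson~\cite{Wig}. Our count is modelled on the proof of the
sums-differences inequality of Katz and Tao~\cite{KT}. They too apply
Cauchy--Schwarz to pairs of triples with a common entry, and then bound the
number of configurations by reconstructing each one from few data.

The exponent $9/5$ is not far from the limit. It is shown in~\cite{BNOZ}, using
results of Kane and Tao~\cite{Kane} and Ivanisvili~\cite{Iva}, that the best
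exponent with unlimited running time is $\log_{27/4}27=1.725\ldots$. We leave
open whether it can be reached in polynomial time.

\paragraph{Application}
A \emph{linearly-ordered} (LO) $k$-colouring of a hypergraph colours the
vertices with at most $k$ integers so that the largest colour in each edge
occurs there exactly once. The LO colourings of a 3-uniform hypergraph with
colours $0$ and $1$ are the solutions to the monotone 1-in-3-SAT instance whose
clauses are its edges. For LO 2-colourable inputs, an algorithm using
$0.999\log_2 n$ colours is obtained in~\cite{BNOZ} by sparsifying and then
applying a result of H\aa stad, Martinsson, Nakajima and \v{Z}ivn\'y.

\begin{theorem}[{\cite[Theorem~3]{HMNZ}}]\label{thm:hmnz}
An LO 2-colourable 3-uniform hypergraph with $m\geq1$ edges can be LO coloured
with at most $2+\frac12\log_2 m$ colours in polynomial time.
\end{theorem}

With Theorem~\ref{thm:main}, the same route gives a smaller leading constant.

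\begin{corollary}\label{cor:lo}
An LO 2-colourable 3-uniform hypergraph with $n$ vertices can be LO coloured
with at most $0.9\log_2 n+3.5$ colours in polynomial time.
\end{corollary}

\begin{proof}
View the hypergraph as an instance $\X$ and compute $\sim$ by
Theorem~\ref{thm:main}. Then $\X\quo$ is satisfiable and has at most $2n^{9/5}$
clauses. Any of its clauses with a repeated entry is, up to order, of the form
$(x,x,y)$ with $x\neq y$, and forces $y$ to be true. Let $Y$ be the set of all
such $y$. By satisfiability, every clause has at most one entry in $Y$.

The clauses that avoid $Y$ form an LO 2-colourable 3-uniform hypergraph. Colour
it by Theorem~\ref{thm:hmnz}, or with a single colour if it has no edges, and
give $Y$ a new largest colour. Every clause of $\X\quo$ now has a unique largest
entry, and at most $3+\frac12\log_2(2n^{9/5})$ colours have been used. Finally,
give each original vertex the colour of its class.
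\end{proof}

\paragraph{Paper structure}
Section~\ref{sec:count} proves the combinatorial bound, Theorem~\ref{thm:count}.
Section~\ref{sec:alg} checks that the merging rule is sound and deduces
Theorem~\ref{thm:main}.

\section{Double counting}\label{sec:count}

Throughout this section, $(X,C)$ is a reduced symmetric instance with $n\geq1$
variables and $m$ clauses. We first note that our rule includes the one that
gives the quadratic bound.

\begin{lemma}\label{lem:linear}
Any two entries of a clause determine the third.
\end{lemma}

\begin{proof}
By symmetry, it suffices to show that $(x,y,c),(x',y,c)\in C$ implies $x=x'$.
Since $c$ lies in both $N(x)$ and $N(y)$, the sequence $x,y,x'$ is a walk in
both $G_x$ and $G_y$. Thus $x\equiv_x x'$ and $x\equiv_y x'$. Also
$x,x'\in N(c)$. If $x$ and $x'$ were distinct, the clause $(x,y,c)$ would make
them mergeable.
\end{proof}

Put $t=n^{3/5}$, and call a variable \emph{$a$-heavy} if it has at least $t$
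neighbours in $G_a$.

\begin{lemma}\label{lem:heavy}
For every $a\in X$, at most $n/t$ classes of $\equiv_a$ contain an $a$-heavy
variable.
\end{lemma}

\begin{proof}
Pick one $a$-heavy variable from each such class. Their neighbourhoods in $G_a$
are pairwise disjoint, since a common neighbour would give a walk of length two.
Each of these neighbourhoods contains at least $t$ of the $n$ variables.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $P$ be the set of ordered pairs of clauses
\[
  \bigl((a,b,c),\,(x,y,c)\bigr)
\]
with the same last entry. If $d_c$ clauses end in $c$, then
$|P|=\sum_{c}d_c^2\geq m^2/n$ by Cauchy--Schwarz.

In every such pair we have $x\in N(c)$. We also have $c\in N(a)\cap N(b)$, so
$xy$ is an edge of both $G_a$ and $G_b$. We bound $|P|$ from above by
considering three kinds of pairs.
\begin{enumerate}
\item \emph{$x$ is not $a$-heavy.} There are at most $n^2$ choices for $(a,x)$,
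  and then fewer than $t$ choices for $y$, which is a neighbour of $x$ in $G_a$.
  By Lemma~\ref{lem:linear}, $x$ and $y$ determine $c$, and then $a$ and $c$
  determine $b$. So there are at most $n^2t$ such pairs.
\item \emph{$x$ is not $b$-heavy.} Exchanging the roles of $a$ and $b$, we again
  get at most $n^2t$ pairs.
\item \emph{$x$ is both $a$-heavy and $b$-heavy.} There are $m$ choices for
  $(a,b,c)$. By Lemma~\ref{lem:heavy}, there are then at most $(n/t)^2$ choices
  for the $\equiv_a$-class and the $\equiv_b$-class of $x$. These choices
  determine $x$, because two distinct elements of $N(c)$ lying in both classes
  would be mergeable. By Lemma~\ref{lem:linear}, $x$ and $c$ determine $y$. So
  there are at most $m(n/t)^2$ such pairs.
\end{enumerate}
Altogether,
\[
  \frac{m^2}{n}\;\leq\;2n^2t+\frac{mn^2}{t^2}\;=\;2n^{13/5}+mn^{4/5}.
\]
Write $m=\mu n^{9/5}$ and divide by $n^{13/5}$. This gives $\mu^2\leq 2+\mu$,
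and hence $\mu\leq2$.
\end{proof}

\section{Sparsification algorithm}\label{sec:alg}

It remains to check that merging loses no solutions and can be done efficiently.

\begin{lemma}\label{lem:sound}
If $x$ and $x'$ are mergeable in a symmetric instance, then $s(x)=s(x')$ for
every solution $s$.
\end{lemma}

\begin{proof}
Suppose that $s(u)=1$ for some variable $u$. Then $s$ vanishes on $N(u)$, so $s$
takes different values at the two ends of every edge of $G_u$. Hence $s$ is
constant on each class of $\equiv_u$.

Now let $(a,b,c)$ be a clause that makes $x$ and $x'$ mergeable. One of $s(a)$,
$s(b)$, $s(c)$ equals $1$. In the first two cases, $s(x)=s(x')$ follows from
$x\equiv_a x'$ and $x\equiv_b x'$ respectively. In the third case,
$s(x)=s(x')=0$ because $x,x'\in N(c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First add all permutations of all clauses to the input. This does not change the
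solutions, and it can only increase the number of clauses in a quotient. So we
may assume that the input $\X$ is symmetric, and then all its quotients are
symmetric too.

Start with $\sim$ equal to the identity relation. While $\X\quo$ has a mergeable
pair, unite the two corresponding classes of $\sim$. When no such pair is left,
return $\sim$.

Every solution $s$ to $\X$ stays constant on the classes of $\sim$ throughout.
Indeed, if this holds before a step, then $s$ induces a solution to $\X\quo$,
which by Lemma~\ref{lem:sound} takes the same value on the two classes being
united.

There are at most $n-1$ steps. In each of them, we build the graphs $G_a$ of the
current quotient and compute the relations $\equiv_a$ by a graph search that
tracks the parity of the walk. We then test every pair of variables against
every clause. All of this takes polynomial time.

The final quotient is reduced and symmetric, and has at most $n$ variables. By
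Theorem~\ref{thm:count}, it has at most $2n^{9/5}$ clauses.
\end{proof}

\end{document}
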